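\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Non-analytic potentials from small vortex dipoles]{Global determination of non-analytic potentials from the dynamics of small vortex dipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vortex dipole is released at the boundary of a planar domain, and one records when and where it leaves. Lai and Zhou showed that such measurements determine a real-analytic background potential if the boundary is convex with respect to it at one point. We prove that a generic potential of class $C^k$, $k\geq6$, is determined up to a constant among all potentials of that class, with no assumption of analyticity, smallness, convexity or non-trapping. When the boundary is strictly convex, we show that every smooth potential is determined, except possibly inside a simple closed geodesic of an associated conformal metric. Arbitrarily small dipoles suffice.
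\end{abstract}

\maketitle

\section{Introduction}

Two point vortices $a_+,a_-$ of opposite charge in a background potential $Q:\R^2\to\R$ move according to
\begin{equation}\label{ode}
\frac{da_\pm}{ds}=\frac1\pi\frac{(a_+-a_-)^\perp}{|a_+-a_-|^2}\pm\nabla^\perp Q(a_\pm),
\end{equation}
where $u^\perp=(u_2,-u_1)$ and $\nabla^\perp Q=(\nabla Q)^\perp$. Kurzke, Marzuola and Spirn \cite{KMS} derived this system from a Gross--Pitaevskii equation with a critically scaled inhomogeneity.

The inverse problem is to find $Q$ in a domain from the way dipoles cross it. Lai, Shankar, Spirn and Uhlmann \cite{LSSU} proved uniqueness for potentials whose gradient is compactly supported and small in $C^7$. Lai and Zhou \cite{LZ} dropped the smallness. They recovered the Taylor series of $\nabla Q$ at a boundary point where the domain is convex with respect to $Q$, and hence $Q$ itself when it is real-analytic.

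For a potential that is not analytic, a Taylor series at the boundary says nothing about the interior. One has to use long trajectories, which may focus or be trapped. This paper proves uniqueness theorems in that setting.

\subsection{Problem setup and main results}
Let $\Omega\subset\R^2$ be a bounded domain with smooth connected boundary and outer unit normal $N$. It need not be convex. For $x\in\p\Omega$ and $y\notin\Omega$, $y\ne x$, solve \eqref{ode} with $a_+(0)=x$, $a_-(0)=y$, and put
\[
\tau_+(x,y)=\inf\{s>0:\ a_+(s)\notin\ov\Omega\}\in[0,\infty].
\]
For $r>0$ our measurement is
\[
\cS_r(x,y)=\big(\tau_+(x,y),\,a_+(\tau_+(x,y))\big),\qquad 0<|x-y|<r,
\]
the second entry being omitted when $\tau_+=\infty$. The map $\cS$ of \cite{LZ} lets $y$ range over a fixed collar of $\Omega$, and it also records the final position of $a_-$ when this is outside $\Omega$. Thus $\cS$ determines $\cS_r$ for small $r$, and all our results apply to $\cS$. We do not assume that $Q$ is known anywhere, so an additive constant cannot be recovered. A tilde marks objects that belong to a second potential $\wt Q$.

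Small dipoles follow the geodesics of the metric
\[
g=\exp(-4\pi Q)\,|dx|^2 .
\]

\begin{definition}\label{def:convex}
The boundary is \emph{strictly convex at $p$ with respect to $Q$} if its geodesic curvature in $g$ is positive at $p$. Equivalently, its Euclidean curvature at $p$ exceeds $2\pi\,\p_NQ(p)$.
\end{definition}

This is the non-degenerate form of the convexity condition in \cite{LZ}. Our first theorem replaces the Taylor series by the potential in a full neighborhood.

\begin{theorem}[Local determination]\label{thm:local}
Let $Q,\wt Q\in C^\infty(\R^2)$, and let $\p\Omega$ be strictly convex at $p$ with respect to $Q$. If, for some $r>0$, $\cS_r(x,y)=\wt\cS_r(x,y)$ whenever $x$ is near $p$, then $Q-\wt Q$ is constant in a neighborhood of $p$ in $\ov\Omega$.
\end{theorem}

The conclusion of \cite{LZ} for analytic potentials follows from this by continuation. For smooth potentials we have the following.

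\begin{theorem}[Global determination, convex boundary]\label{thm:convex}
Let $Q,\wt Q\in C^\infty(\R^2)$, let $\p\Omega$ be strictly convex everywhere with respect to $Q$, and let $\cS_r=\wt\cS_r$ for some $r>0$. Then either $Q-\wt Q$ is constant in $\ov\Omega$, or $g$ has a simple closed geodesic in $\Omega$ and $Q-\wt Q$ is constant in the part of $\ov\Omega$ outside it. In particular, if $g$ is non-trapping in $\ov\Omega$, then $Q-\wt Q$ is constant in $\ov\Omega$.
\end{theorem}

The geometric hypotheses of these theorems fail on open sets of potentials. For instance, the unit circle is nowhere convex with respect to the trap $Q=c|x|^2$ with $c>1/4\pi$, or to any nearby potential. Our main result has no geometric hypothesis. We give $C^k(\R^2)$ and $C^\infty(\R^2)$ their usual Fr\'echet topologies, fix an open disc $B\supset\ov\Omega$, and write $\|\cdot\|_k$ for the norm of $C^k(\ov B)$.

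\begin{theorem}[Global determination, arbitrary geometry]\label{thm:generic}\
\begin{enumerate}
\item[(a)] For every integer $k\geq6$ there is a dense $G_\delta$ set $\mathcal G_k\subset C^k(\R^2)$ with the following property. If $Q\in\mathcal G_k$, if $\wt Q\in C^k(\R^2)$ is arbitrary, and if $\cS_r=\wt\cS_r$ for some $r>0$, then $Q-\wt Q$ is constant in $\ov\Omega$.
\item[(b)] For every sequence of positive numbers $A_k$ there is a dense $G_\delta$ set $\mathcal G\subset C^\infty(\R^2)$ such that the same conclusion holds for all $Q\in\mathcal G$ and all $\wt Q\in C^\infty(\R^2)$ with
\[
\sup_k\frac{\|\wt Q\|_k}{A_k(1+\|Q\|_k)}<\infty .
\]
\end{enumerate}
\end{theorem}

The competitor $\wt Q$ is not assumed to be generic or close to $Q$. The proof gives more: the data of one arbitrarily thin beam determine a generic potential along the whole beam, however many conjugate points it has (Theorem~\ref{thm:beam}). For that statement genericity is necessary (Remark~\ref{rem:example}). We do not settle whether the full data determine \emph{every} smooth potential in every geometry, nor whether the growth condition in (b) can be dropped.

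\subsection{Methodology}
That an infinitesimal dipole on a surface follows a geodesic was conjectured by Kimura \cite{Ki} and proved in \cite{BK,Gu,DGK}. The analogous limit for \eqref{ode} gives a part of the lens data of $g$. Only half of the inward directions can be launched, because $a_-$ has to start outside $\Omega$.

Theorems~\ref{thm:local} and~\ref{thm:convex} combine this limit with the recent local boundary rigidity theorem for surfaces \cite{LG}. The continuation inward follows the layer stripping idea of \cite{UV,SUV}. To work with half of the directions, we choose the next point by a first contact argument in the space of geodesics, a device also used in \cite{TT}.

Theorem~\ref{thm:generic} does not rely on \cite{LG}. With trapping, lens data need not determine a surface \cite{CK}. The generic theorem of Stefanov and Uhlmann \cite{SU} compares nearby metrics, and it needs a geodesic without conjugate points normal to every covector. We use instead the size of the dipole as a third variable in the data. As for John's equation \cite{Jo}, the extra variable constrains the frequencies that can occur. An oscillation of $Q$ across a ray is felt by both vortices, and the phase difference measures their distance in wavelengths. A Baire category argument plants such oscillations everywhere. It shows that a competitor must reproduce a certain curve in each cotangent plane of the space of rays. We then prove that these curves determine a generic potential.

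Section~\ref{sec:prelim} treats small dipoles and the information available at the boundary. Section~\ref{sec:local} determines the potential near a convex point and along a beam. The global theorems are proved in Section~\ref{sec:global}. Appendix~\ref{sec:app} contains three density lemmas.

\section{Some preliminary analysis}\label{sec:prelim}

We write
\[
\phi=-2\pi Q,\qquad n=\exp\phi,\qquad m=n^2,\qquad g=m|dx|^2,
\]
and call $\phi$ a potential too. In this section potentials are of class $C^k$ with $k\geq 3$. We put $e=(\cos\theta,\sin\theta)$ and $\nu=(-\sin\theta,\cos\theta)=-e^\perp$. Subscripts $e,\nu$ on $\phi$ denote Euclidean derivatives in these directions.

\subsection{Small dipoles}
For $\eps>0$ substitute $a_\pm=x\mp\frac\eps2\xi^\perp$ and $s=\pi\eps t$. With a dot for $d/dt$, the system \eqref{ode} becomes
\begin{equation}\label{scaled}
\dot x=\frac{\xi}{|\xi|^2}-\frac\eps4\big(\nabla^\perp\phi(a_+)-\nabla^\perp\phi(a_-)\big),\qquad
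\dot\xi=\frac12\big(\nabla\phi(a_+)+\nabla\phi(a_-)\big).
\end{equation}
The right side is defined for all real $\eps$. It is of class $C^{k-1}$ and even in $\eps$. The energy
\[
h=\log|\xi|-\tfrac12\big(\phi(a_+)+\phi(a_-)\big)
\]
is conserved. For $\eps=0$ and $h=0$ we have $\xi=ne$, and \eqref{scaled} is the unit speed geodesic flow $\varphi_t$ of $g$ on $\Sigma=\R^2_x\times S^1_\theta$. Its generator is
\[
X=n^{-1}(e\cdot\nabla_x+\phi_\nu\,\p_\theta).
\]

Let
\[
\Gamma=\{(p,\theta):\ p\in\p\Omega,\ e\cdot N<0\},\qquad \Lambda=\{(p,\theta)\in\Gamma:\ \nu\cdot N<0\}.
\]
We use arclength and $\theta$ as coordinates on $\Gamma$. A \emph{disc in $\Lambda$} means an open coordinate disc whose closure lies in $\Lambda$. For $z=(p,\theta)\in\Gamma$, let $Z(t;z,\eps)=(x,\xi)$ solve \eqref{scaled} with
\[
\xi(0)=n(p)e,\qquad x(0)=p+\tfrac\eps2\xi(0)^\perp .
\]
Then $a_+(0)=p$ and $a_-(0)=p-\eps n(p)\nu$. This dipole is measured by $\cS_r$ if $z\in\Lambda$ and $\eps>0$ is small. The geodesic $\gamma_z(t)=x(t;z,0)$ is the \emph{ray} of $z$.

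We call $z$ \emph{regular} if, for some $\ell(z)>0$, its ray lies in $\Omega$ for $0<t<\ell(z)$ and meets $\p\Omega$ transversally at $t=\ell(z)$. This is an open condition on $(z,\phi)\in\Gamma\times C^2(\R^2)$. Near $(z,0)$, the rescaled exit time $\ell(\cdot,\cdot)$ of $a_+$ is then of class $C^{k-1}$ by the implicit function theorem.

For regular $z$ the map $t\mapsto\varphi_t(z)$ is injective on $[0,\ell(z)]$, since the orbit does not return to $z$ in that time. A geodesic never passes through a point in two opposite directions. Hence the self-intersections of a regular ray are transversal and finite in number.

\subsection{The family of rays}
On $\Sigma$ consider the one-forms and vector fields
\[
\alpha=n\,e\cdot dx,\qquad \omega=n^{-1}\nu\cdot dx,\qquad V=\p_\theta,\qquad Y=n(\nu\cdot\nabla_x+\phi_e\,\p_\theta).
\]
One computes
\[
d\alpha=n(d\theta-\phi_\nu\,e\cdot dx)\wedge(\nu\cdot dx),\qquad
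d\omega=n^{-1}(e\cdot dx)\wedge(d\theta-\phi_e\,\nu\cdot dx).
\]
Thus $\alpha(X)=\omega(Y)=1$, $\iota_Xd\alpha=\iota_Yd\omega=0$, and
\begin{equation}\label{forms}
\alpha\wedge d\omega=0,\qquad \alpha\wedge d\alpha=m^2\,\omega\wedge d\omega\neq0 .
\end{equation}
The commutators are
\begin{equation}\label{brackets}
[V,X]=m^{-1}\big(Y-(Xm)V\big),\qquad [X,Y]=\mu V,\qquad [V,Y]=-mX+\beta V,
\end{equation}
where
\begin{equation}\label{mu}
\mu=\phi_{ee}-\phi_{\nu\nu}+2|\nabla\phi|^2,\qquad \beta=2n\phi_\nu=m^{-1}Ym .
\end{equation}

The map $\Phi(z,t)=\varphi_t(z)$, $z\in\Gamma$, is a local diffeomorphism into $\Sigma$. The flow preserves $\alpha$, so
\begin{equation}\label{lambda}
\Phi^*\alpha=dt+\lambda,\qquad \lambda=\alpha|_\Gamma .
\end{equation}
Since $\omega(X)=0$, the form $\Phi^*\omega$ has no $dt$ component. We regard it as a curve
\[
t\mapsto\omega(z,t)=n^{-1}\nu\cdot d_z\gamma_z(t)\in T_z^*\Gamma=\R^2 .
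\]
These are the curves that we shall recover. Pulling back the second identity of \eqref{forms} gives
\begin{equation}\label{rotation}
m^2\,\dot\omega(z,t)\wedge\omega(z,t)=d\lambda\ne0 .
\end{equation}
Hence $\omega(z,t)$ never vanishes, and its polar angle has non-zero derivative in $t$. Both $\lambda$ and $\omega(z,0)$ depend only on $\phi|_{\p\Omega}$.

\begin{lemma}\label{lem:shift}
For $z=(p,\theta)\in\Gamma$ there is $\bar w\in T_z\Gamma$, depending continuously on $z$, $\phi(p)$ and $\nabla\phi(p)$ and on nothing else, such that at $\eps=0$
\[
n^{-1}\nu\cdot d_{z,\eps}\,a_\pm(t;z,\eps)=\omega(z,t)\,(dz+\bar w\,d\eps)\pm\tfrac12\,d\eps .
\]
Here $n$ and $\nu$ are taken at $\varphi_t(z)$.
\end{lemma}

\begin{proof}
The system is even in $\eps$, so $\p_\eps Z|_{\eps=0}$ solves the homogeneous linearized system along the ray. Its initial value is $(\xi^\perp/2,0)$. A basis of solutions consists of the two $z$-derivatives of $Z$, together with $\dot Z$ and $(0,\xi)-t\dot Z$. Their initial values involve only $z$, $\phi(p)$ and $\nabla\phi(p)$, and the $x$-components of the last two are parallel to $e$. Expanding in this basis gives $n^{-1}\nu\cdot\p_\eps x=\omega(z,t)\bar w$. Finally, $\p_\eps a_\pm=\p_\eps x\pm\frac12n\nu$.
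\end{proof}

\subsection{Behavior at the boundary}

\begin{lemma}\label{lem:bdry}
If $\cS_r(x,y)=\wt\cS_r(x,y)$ for all $x$ in an arc of $\p\Omega$, then $Q-\wt Q$ is constant on that arc.
\end{lemma}

\begin{proof}
Let $y=x+\varrho u$, where $u$ is a unit vector within angle $\pi/4$ of $N(x)$. For small $\varrho>0$ we have $y\notin\Omega$, and
\[
N\cdot\frac{da_+}{ds}(0)=-\frac{N\cdot u^\perp}{\pi\varrho}+N\cdot\nabla^\perp Q(x).
\]
If this is positive then $\tau_+=0$, and if it is negative then $\tau_+>0$. The first term takes every real value, with $\varrho$ as small as we like. If $N\cdot\nabla^\perp Q(x)\ne N\cdot\nabla^\perp\wt Q(x)$, we could therefore give the two normal velocities opposite signs. So the tangential derivatives agree.
\end{proof}

\begin{definition}
Let $D$ be a disc in $\Lambda$ whose closure consists of regular vectors for $\phi$, and let $\eps_0>0$. We say that $\wt\phi$ \emph{matches $\phi$ on $(D,\eps_0)$} if $\wt\phi=\phi$ on $\p\Omega$, and if $a_+(\cdot\,;z,\eps)$ and $\wt a_+(\cdot\,;z,\eps)$ have the same exit time and exit point for all $z\in D$ and $0<\eps<\eps_0$.
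\end{definition}

Suppose that $\cS_r=\wt\cS_r$. By Lemma~\ref{lem:bdry}, after adding a constant, $\wt\phi$ matches $\phi$ on $(D,\eps_0)$ for every such $D$. Here $\eps_0$ depends only on $\Omega$, $D$, $r$ and an upper bound for $\phi|_{\p\Omega}$.

\begin{lemma}\label{lem:lens}
If $\wt\phi$ matches $\phi$ on $(D,\eps_0)$ and $z=(p,\theta)\in D$, then
\[
\wt\gamma_z([0,\ell(z)])\subset\ov\Omega,\qquad \wt Z(\ell(z);z,0)=Z(\ell(z);z,0),\qquad \nabla\wt\phi(p)=\nabla\phi(p).
\]
\end{lemma}

\begin{proof}
Let $b(z,\eps)$ be the exit point of $a_+$. For small $\eps>0$, the vortex $\wt a_+$ stays in $\ov\Omega$ up to time $\ell(z,\eps)$ and is then at $b(z,\eps)$. Letting $\eps\to0$ gives the first claim, and also $\wt\gamma_z(\ell(z))=b(z,0)$.

A solution $(x',\xi')$ of the linearized system along a ray satisfies
\[
\frac d{dt}(\xi\cdot x')=\nabla\phi\cdot x'-\frac{\xi\cdot\xi'}{|\xi|^2}=-h',
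\]
where $h'$, the variation of the energy, is constant. For a $z$-derivative of $Z$ we have $h'=0$, and for $\p_\eps Z$ we have $h'=-\frac12\nabla\phi(p)\cdot\xi(0)^\perp$. Since $\xi\cdot\dot x=1$, we obtain at $\eps=0$
\[
\xi(\ell)\cdot d_zb=d_z\ell+\lambda,\qquad
\xi(\ell)\cdot\p_\eps b=\p_\eps\ell+\frac\ell2\,\nabla\phi(p)\cdot\xi(0)^\perp .
\]
The same identities hold for $\wt\phi$, with the same $b$, $\ell$, $\lambda$ and $\xi(0)$.

The map from $z$ to the exit vector of $\gamma_z$ is a local diffeomorphism, so $d_zb\ne0$. By the first identity, $\xi(\ell)$ and $\wt\xi(\ell)$ have the same tangential part. They also have the same length $n(b)$ and non-negative normal parts, so they are equal. The second identity now gives $\nu\cdot\nabla(\phi-\wt\phi)(p)=0$, and $\nu$ is transversal to $\p\Omega$.
\end{proof}

The proof uses the equality of the boundary values only near the two ends of the ray.

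\section{Local determination}\label{sec:local}

Section~\ref{sec:convexpoint} proves Theorem~\ref{thm:local}. The rest of the section is independent of it and determines a generic potential along a beam.

\subsection{Determination near a convex boundary point}\label{sec:convexpoint}
We use the following result.

\begin{theorem}[{\cite[Theorem 3]{LG}}]\label{thm:cited}
Let $g,\wt g$ be smooth metrics on a surface with boundary, and let the boundary be strictly convex at $p$ for both. If their boundary distance functions agree near $(p,p)$, then $g=\Psi^*\wt g$ near $p$, for a diffeomorphism $\Psi$ between neighborhoods of $p$ that fixes the boundary points near $p$.
\end{theorem}

If both metrics are conformal to the Euclidean metric of a planar domain, the conclusion is that $g=\wt g$ near $p$. Indeed, $\Psi$ is then conformal and preserves orientation, so it is holomorphic. The function $\Psi-\mathrm{id}$ vanishes on a boundary arc. Its extension by zero is holomorphic by Morera's theorem, and hence vanishes.

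\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:bdry} we may assume that $\phi=\wt\phi$ on $\p\Omega$ near $p$. Two distinct boundary points near $p$ are joined by a short $g$-geodesic. It lies in $\Omega$, and at its ends it is transversal but almost tangent to $\p\Omega$. For one of its two orientations $\nu\cdot N$ is close to $-1$, so the initial vector is a regular vector in $\Lambda$.

By Lemma~\ref{lem:lens}, a $\wt g$-geodesic in $\ov\Omega$ of the same length joins the same points. Short geodesics minimize, so the boundary distances agree near $(p,p)$. Some of these rays start at $p$. Hence $\nabla\wt\phi(p)=\nabla\phi(p)$, and $\p\Omega$ is strictly convex at $p$ for $\wt g$ as well. Theorem~\ref{thm:cited} gives $g=\wt g$ near $p$.
\end{proof}

\subsection{The highest derivative of the data}\label{sec:top}
From now on $k\geq6$. Consider sequences $\phi_i,\wt\phi_i\in C^k(\R^2)$ with the following properties:
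\begin{itemize}
\item they are bounded in $C^k(\ov B)$ and converge in $C^{k-1}(\ov B)$ to $\phi_*$ and $\wt\phi_*$;
\item $\ov D$ consists of regular vectors for $\phi_*$, and $\wt\phi_i$ matches $\phi_i$ on $(D,\eps_0)$.
\end{itemize}
Fix $z_0\in D$, and put $L_i=\ell_i(z_0)$ and $L=\ell_*(z_0)$. By Lemma~\ref{lem:lens}, both limiting rays of $z_0$ stay in $\ov\Omega$ on $[0,L]$. So for large $i$ the solutions $Z_i,\wt Z_i$ are defined, with both vortices in $B$, for $t$ in a fixed neighborhood of $[0,L]$ and $(z,\eps)$ in a fixed neighborhood of $(z_0,0)$. There these solutions, their time derivatives and the functions $\ell_i$ are bounded in $C^{k-1}$ and converge in $C^{k-2}$.

Fix a constant vector $v$ in the $z$-coordinates, and let $\nu_*$ be the vector $\nu$ at the exit of the $\phi_*$-ray of $z_0$. Put $P_i(t)=\p_vx_i(t;z_0,0)$. Define $G_i(t)\in\R^2$ by
\[
G_i(t)\cdot\eta=\nu_*\cdot x'(L_i),\qquad\eta\in\R^2,
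\]
where $(x',\xi')$ solves the linearized system along $Z_i(\cdot\,;z_0,0)$ and equals $(0,\eta)$ at time $t$. Finally, let
\[
\mathcal I_i(z,\eps)=\frac12\sum_\pm\int_0^{L_i}\nabla^k\phi_i\big(a_{\pm,i}(t;z,\eps)\big)\big[P_i(t),\dots,P_i(t),G_i(t)\big]\,dt .
\]
Define $\wt P_i,\wt G_i,\wt{\mathcal I}_i$ in the same way from $\wt\phi_i$, with the same $v,\nu_*,L_i$.

\begin{lemma}\label{lem:top}
There are bounded constants $c_i$ such that, for $\eps>0$ and uniformly in $i$,
\[
\mathcal I_i(z,\eps)-\wt{\mathcal I}_i(z,\eps)=c_i+O(|z-z_0|+\eps).
\]
\end{lemma}

\begin{proof}
We drop the index $i$. Write $F_1\equiv F_2$ if $F_1-F_2$ is a bounded quantity independent of $(z,\eps)$ plus $O(|z-z_0|+\eps)$, uniformly in $i$ and $t$. In particular, functions bounded in $C^1$ are $\equiv0$.

Apply $\p_v^{k-1}$ to the identity $a_+(\ell(z,\eps);z,\eps)=\wt a_+(\ell(z,\eps);z,\eps)$. The left side gives
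\[
(\p_v^{k-1}a_+)(\ell)+\dot a_+(\ell)\,\p_v^{k-1}\ell
\]
plus products of derivatives of $\dot a_+$ and $\ell$ of order at most $k-2$. These products are $\equiv0$. The same holds on the right side. By Lemma~\ref{lem:lens}, $\dot a_+(\ell)-\dot{\wt a}_+(\ell)$ vanishes at $(z_0,0)$, so its product with the bounded function $\p_v^{k-1}\ell$ is $\equiv0$. Moreover, $\p_v^{k-1}a_+=\p_v^{k-1}x+O(\eps)$, and $\p_v^{k-1}x$ is Lipschitz in $t$. Hence
\begin{equation}\label{topx}
\p_v^{k-1}x(L_i;z,\eps)\equiv\p_v^{k-1}\wt x(L_i;z,\eps).
\end{equation}

Now write \eqref{scaled} as $\dot Z=\mathbf F(Z,\eps)$, and let $W=\p_v^{k-1}Z$. Then $W(0)\equiv0$ and
\[
\dot W\equiv d_Z\mathbf F(Z,\eps)\,W+d_Z^{k-1}\mathbf F(Z,\eps)[\p_vZ,\dots,\p_vZ],
\]
because all other terms contain only derivatives of $\mathbf F$ and $Z$ of order at most $k-2$. As $W$ and $d_Z^{k-1}\mathbf F$ are bounded, we may replace $d_Z\mathbf F(Z,\eps)$ and $\p_vZ$ by their values at $(z,\eps)=(z_0,0)$. In $d_Z^{k-1}\mathbf F$ we may discard the terms with a factor $\eps$, and those with fewer than $k$ derivatives of $\phi$. The source that remains is
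\[
\Big(0,\ \frac12\sum_\pm\nabla^k\phi(a_\pm)[P,\dots,P,\,\cdot\,]\Big).
\]
Duhamel's formula gives $\nu_*\cdot\p_v^{k-1}x(L_i)\equiv\mathcal I$, and likewise for $\wt\phi$. The lemma follows from \eqref{topx}.
\end{proof}

\subsection{Recovery of the curves $\omega$}
Let $D$ be a disc in $\Lambda$ with center $z_0$, let $I$ be a compact interval of positive length, and let $M\in\mathbb N$. Denote by $\mathcal R(D,I)$ the open set of $\phi\in C^k(\R^2)$ for which all of $\ov D$ is regular and $I\subset(0,\ell(z_0))$. Let $\mathcal B(D,I,M)$ consist of those $\phi\in\mathcal R(D,I)$ for which some $\wt\phi\in C^k(\R^2)$ with $\|\wt\phi\|_k\le M$ matches $\phi$ on $(D,1/M)$ and satisfies
\begin{equation}\label{separated}
|\omega(z_0,t)\pm\wt\omega(z_0,t')|\geq1/M\qquad\text{for both signs, }t\in I,\ t'\in[0,\ell(z_0)].
\end{equation}

\begin{proposition}\label{prop:baire}
The set $\mathcal B(D,I,M)$ is nowhere dense in $C^k(\R^2)$.
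\end{proposition}

\begin{proof}
Suppose not. Then it is dense in a non-empty open set $\mathcal V\subset\mathcal R(D,I)$. Choose a smooth $\phi_*\in\mathcal V$. We write $\gamma(t)$, $\omega(t)$, $G(t)$ and $L$ for the objects attached to $\phi_*$ and $z_0$.

\smallskip\noindent\emph{Step 1: an oscillation across the ray.}
Choose $t_0\in I$ such that $\gamma(t_0)$ is not a self-intersection point and $\omega(t_0)$ is not parallel to $\omega(L)$. By \eqref{rotation} this excludes finitely many times. Choose $v$ with $\omega(t_0)v\ne0$.

We claim that $\nu\cdot G\neq0$ at $t_0$. Take $w\ne0$ with $\omega(t_0)w=0$. Subtracting a multiple of $\dot Z$ from $\p_wZ$ gives a non-zero solution of the linearized system with $x'(t_0)=0$ and $h'=0$. Its value at $t_0$ is therefore a non-zero multiple of $(0,\nu)$. For this solution $\nu_*\cdot x'(L)=n\,\omega(L)w\ne0$, which proves the claim.

Near $\gamma(t_0)$ use the coordinates $(t,y)\mapsto\gamma(t)+y\,n\nu$, with $n\nu$ taken at $\varphi_t(z_0)$. On the ray, $dy=n^{-1}\nu\cdot dx$. Let $\chi\geq0$ be a smooth cutoff with $\chi(\gamma(t_0))>0$. We take its support so small that it meets the ray only in an arc about $t_0$ on which $\omega(t)v$ and $\nu\cdot G(t)$ do not vanish. Put
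\[
f_\delta=\delta^k\chi\cos(y/\delta-k\pi/2),\qquad 0<\delta<1 .
\]
Then $\|f_\delta\|_j=O(\delta^{k-j})$ for $j\le k$, and
\[
\nabla^kf_\delta=\chi\cos(y/\delta)\,(dy)^{\otimes k}+O(\delta).
\]
After multiplying $\chi$ by a small constant, we have $\phi_*+f_\delta\in\mathcal V$ for all $\delta$.

Take $\delta_i\to0$, and choose $\phi_i\in\mathcal B(D,I,M)$ with $\|\phi_i-\phi_*-f_{\delta_i}\|_k\le\delta_i^2$. Let $\wt\phi_i$ be the corresponding competitors. Along a subsequence they converge in $C^{k-1}(\ov B)$, so we are in the setting of Section~\ref{sec:top}. The limiting curves $\omega(t)$ and $\wt\omega(t)$ still satisfy \eqref{separated}.

\smallskip\noindent\emph{Step 2: the limit at scale $\delta_i$.}
By Lemma~\ref{lem:lens}, the vector $\bar w_i$ of Lemma~\ref{lem:shift} at $z_0$ is the same for $\phi_i$ and $\wt\phi_i$. For fixed $\varrho>0$ and for $w\in\R^2$, set
\[
\eps=2\delta_i\varrho,\qquad z=z_0+\delta_i(w-2\varrho\,\bar w_i).
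\]
Since $\|\phi_i-\phi_*\|_1=O(\delta_i^2)$, the $\phi_i$-ray of $z_0$ is within $O(\delta_i^2)$ of $\gamma$. So Lemma~\ref{lem:shift} gives $y(a_{\pm,i}(t))/\delta_i\to\omega(t)w\pm\varrho$ for $t$ near $t_0$. Hence, locally uniformly in $w$,
\[
\mathcal I_i\to\text{const}+\cos\varrho\int_0^LA(t)\cos(\omega(t)w)\,dt,
\]
where
\[
A(t)=\chi(\gamma(t))\,(\omega(t)v)^{k-1}\,n^{-1}\nu\cdot G(t).
\]
The function $A$ does not change sign, and $A(t_0)\ne0$.

For the competitor we have only a bound on $\nabla^k\wt\phi_i$. Let
\[
T_i(t,y)=\wt x_i(t;z_0,0)-y\,\wt\xi_i(t;z_0,0)^\perp .
\]
These maps converge in $C^2$ and are local diffeomorphisms on a fixed thin rectangle around $[0,L]\times\{0\}$. The tensors $F_i(t,y)=\nabla^k\wt\phi_i(T_i(t,\delta_iy))$, extended by zero for large $|y|$, are uniformly bounded. We may assume that they converge weak-$*$ in $L^\infty$ to some $F$.

By the implicit function theorem, $\wt a_{\pm,i}(t;z,\eps)=T_i(t_{\pm,i},y_{\pm,i})$. Here the functions $(t_{\pm,i},y_{\pm,i})$ of $(t,z,\eps)$ converge in $C^2$ and equal $(t,0)$ when $(z,\eps)=(z_0,0)$. By Lemma~\ref{lem:shift}, the maps $\Pi_{\pm,i}(t,w)=(t_{\pm,i},y_{\pm,i}/\delta_i)$ converge in $C^1_{\rm loc}$ to
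\[
\Pi_\pm(t,w)=(t,\ \wt\omega(t)w\pm\varrho).
\]
This is a submersion, because $\wt\omega\ne0$. It follows that $F_i\circ\Pi_{\pm,i}\to F\circ\Pi_\pm$ weak-$*$ on compact sets. To see this, complete $\Pi_\pm$ locally to a diffeomorphism by one coordinate of $w$, do the same for $\Pi_{\pm,i}$, and change variables. The transformed continuous test functions, with their Jacobians, converge uniformly.

The vectors $\wt P_i,\wt G_i$ converge uniformly, and we may assume that the $c_i$ converge. Lemma~\ref{lem:top} therefore yields a constant $c$ and a bounded function $f$ on $[0,L]\times\R$ such that, for every $\varrho>0$ and almost every $w$,
\begin{equation}\label{ridge}
\cos\varrho\int_0^LA(t)\cos(\omega(t)w)\,dt=c+\sum_\pm\int_0^Lf\big(t,\wt\omega(t)w\pm\varrho\big)\,dt .
\end{equation}

\smallskip\noindent\emph{Step 3: the contradiction.}
By \eqref{separated} there is an even function $\zeta\in C_c^\infty(\R^2)$, $\zeta\geq0$, with $\zeta(\omega(t_0))=1$, which vanishes at the origin and on $\wt\omega([0,L])$. Let $\psi$ be the Schwartz function with Fourier transform $\zeta$. Its push-forward $\psi_t$ under $w\mapsto\wt\omega(t)w$ has Fourier transform $\eta\mapsto\zeta(\eta\,\wt\omega(t))$, which vanishes at $\eta=\pm1$. Dividing by $1-\eta^2$, we get $\psi_t=\Theta_t''+\Theta_t$ for a bounded continuous family of Schwartz functions $\Theta_t$. The function
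\[
E(\varrho)=\sum_\pm\int_0^L\!\!\int_\R f(t,y)\,\Theta_t(y\mp\varrho)\,dy\,dt
\]
is smooth and bounded. Integrating \eqref{ridge} against $\psi(w)$ gives
\[
E''+E=C\cos\varrho\quad\text{for }\varrho>0,\qquad C=\int_0^LA(t)\,\zeta(\omega(t))\,dt\ne0 .
\]
This resonant equation has no bounded solution.
\end{proof}

\subsection{Determination along a beam}
Fix a countable dense set $\Sigma_0\subset\Sigma$. For $x\in\R^2$ and $R\in O(2)$, let $\mathcal J_\phi(x,R)$ be the Taylor polynomial of degree three at $0$ of $y\mapsto\phi(x+Ry)$. By Lemmas~\ref{lem:G1} and~\ref{lem:G2}, the following two conditions hold on a dense $G_\delta$ subset of $C^k(\R^2)$.
\begin{enumerate}
\item[(G1)] The map $\mathcal J_\phi$ is injective on $\R^2\times O(2)$.
\item[(G2)] For no $q\in\Sigma_0$ is $t\mapsto\mu(\varphi_t(q))$ of class $C^{k-1}$ near $t=0$, where $\mu$ is given by \eqref{mu}.
\end{enumerate}

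We first show that a change of time which preserves $\omega$ comes from a rigid motion.

\begin{lemma}\label{lem:rigid}
Let $\phi\in C^k$ satisfy {\rm(G2)}, and let $\wt\phi\in C^5$. Let $\kappa:O\to\Sigma$ and $u:O\to\R$ be of class $C^3$ on an open set $O\subset\Sigma$, with
\[
\kappa^*\wt\alpha=\alpha+du,\qquad\kappa^*\wt\omega=\pm\omega
\]
for a fixed sign. Then $du=0$. Moreover, if $\kappa(x,\theta)=(\wt x,\wt\theta)$, then
\begin{equation}\label{congruent}
\wt\phi(\wt x+y_1\wt e+y_2\wt\nu)=\phi(x+y_1e\pm y_2\nu)\qquad\text{for small }y .
\end{equation}
\end{lemma}

\begin{proof}
Put $\bar m=\wt m\circ\kappa$ and $\rho=1+Xu$. Pull back the identities \eqref{forms} for $\wt\phi$ and compare them with those for $\phi$. This gives
\[
Yu=0,\qquad\rho=\bar m^2/m^2>0 .
\]
Define the $C^2$ function $c=Vu/(\rho m^3)$. The field $V-cm^3X$ is annihilated by $\alpha+du$ and by $\omega$. Its image under $\kappa$ is therefore vertical, and
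\begin{equation}\label{vertical}
(V-cm^3X)\,\bar m=0 .
\end{equation}

Since $Vm=0$, equation \eqref{vertical} reads $V\rho=(Vu)\,X\log(\rho m^2)$. The first commutator in \eqref{brackets} gives $V\rho=X(Vu)-(Vu)\,X\log m$. Hence $X(Vu)=(Vu)\,X\log(\rho m^3)$, that is,
\begin{equation}\label{Xc}
Xc=0 .
\end{equation}
The other two commutators, applied to $u$, give
\[
Y\rho=-\mu\,Vu,\qquad m(\rho-1)=Y(Vu)+\beta\,Vu .
\]
Insert $Vu=c\rho m^3$ in the second equation, and use the first one and $Ym=\beta m$. We get $m(\rho-1)=\rho m^3(Yc+4\beta c-c^2m^3\mu)$, or
\[
\bar m^{-2}=m^{-2}-Yc-4\beta c+c^2m^3\mu .
\]
With \eqref{vertical} and \eqref{Xc} this yields
\begin{equation}\label{gain}
c^3m^3\,X(m^3\mu)=(V-cm^3X)\big(m^{-2}-Yc-4\beta c\big)+V(c^2m^3\mu).
\end{equation}
The right side is a smooth function of $\theta$ and of the derivatives of $\phi$ and $c$ of order at most two.

Suppose that $c$ does not vanish identically. Then $c(q)\ne0$ for some $q\in\Sigma_0\cap O$. The derivatives $d\varphi_t(q)$ and $d^2\varphi_t(q)$ are of class $C^{k-2}$ in $t$, since they solve linear equations whose coefficients and sources are $C^{k-3}$. Differentiating $c\circ\varphi_t=c$ twice at $q$ shows that the derivatives of $c$ of order at most two, evaluated at $\varphi_t(q)$, are $C^{k-2}$ in $t$. By \eqref{gain}, so is $X(m^3\mu)$. Thus $\mu(\varphi_t(q))$ is $C^{k-1}$ near $t=0$, contrary to (G2).

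Hence $Vu=Yu=0$, and the third commutator gives $Xu=0$. So $du=0$ and $\bar m=m$. The hypotheses now say that, as forms on $O$,
\[
d\wt x=\wt e\,(e\cdot dx)\pm\wt\nu\,(\nu\cdot dx).
\]
Thus $\wt x$ is locally a function of $x$ alone, with orthogonal differential. Such a function is a Euclidean isometry, and $\bar m=m$ becomes \eqref{congruent}.
\end{proof}

When there are conjugate points, the curve $\wt\omega(z,\cdot)$ winds around the origin, and several of its arcs might share in covering $\omega(z,\cdot)$. The equality of the travel times rules this out.

\begin{proposition}\label{prop:geom}
Let $\phi\in C^k(\R^2)$ satisfy {\rm(G1)} and {\rm(G2)}, and let $D$ be a disc in $\Lambda$ of regular vectors. Let $\wt\phi\in C^5(\ov B)$ be equal to $\phi$ on $\p\Omega$. Suppose that for every $z\in D$ we have $\wt\gamma_z([0,\ell(z)])\subset\ov\Omega$ and
\begin{equation}\label{inclusion}
\{\omega(z,t):0\le t\le\ell(z)\}\subset\{\pm\wt\omega(z,t'):0\le t'\le\ell(z)\}.
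\end{equation}
Then $\wt\phi=\phi$ on $\gamma_z([0,\ell(z)])$ for every $z\in D$.
\end{proposition}

\begin{proof}
Replace $D$ by a smaller closed disc, and let $\mathcal T=\{(z,t):z\in D,\ 0\le t\le\ell(z)\}$. Let $\vartheta,\wt\vartheta$ be continuous polar angles of $\omega,\wt\omega$ that agree at $t=0$. They are of class $C^3$. By \eqref{rotation}, their $t$-derivatives are non-zero and have the same sign. For $j\in\mathbb Z$ the equation
\[
\wt\vartheta(z,t_j(z,t))=\vartheta(z,t)+j\pi
\]
defines, where it is solvable, a $C^3$ function $t_j$ that is strictly increasing in $t$.

Let $\mathcal T_j$ be the set of $(z,t)\in\mathcal T$ at which $t_j$ is defined, $t_j\in[0,\ell(z)]$, and $\wt\omega(z,t_j)=(-1)^j\omega(z,t)$. These sets are closed, finitely many of them are non-empty, and they cover $\mathcal T$ by \eqref{inclusion}. The union of their interiors is thus dense in $\mathcal T$. So the closures $\mathcal T_j'$ of their interiors also cover $\mathcal T$.

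On the interior of $\mathcal T_j$, identified locally with an open subset of $\Sigma$ by $\Phi$, put $\kappa=\wt\Phi(z,t_j)$ and $u=t_j-t$. By \eqref{lambda} the hypotheses of Lemma~\ref{lem:rigid} hold. Let $R_z(t)$ be the matrix with columns $e,\nu$ at $\varphi_t(z)$, and let $S=\operatorname{diag}(1,-1)$. The lemma and continuity give, on $\mathcal T_j'$,
\begin{equation}\label{branch}
\p_tt_j=1,\qquad
\mathcal J_{\wt\phi}\big(\wt\gamma_z(t_j),\wt R_z(t_j)\big)=\mathcal J_\phi\big(\gamma_z(t),R_z(t)S^j\big).
\end{equation}

Fix $z$, and put $E_j=\{t:(z,t)\in\mathcal T_j'\}$ and $\wt E_j=t_j(z,E_j)$. These are compact subsets of $[0,\ell(z)]$. They have the same measure by \eqref{branch}, and the $E_j$ cover the interval.

The sets $\wt E_j$ are pairwise disjoint. Indeed, suppose that $t_j(z,t)=t_l(z,t')$ with $t\in E_j$ and $t'\in E_l$. Then \eqref{branch} and (G1) give $\varphi_t(z)=\varphi_{t'}(z)$. So $t=t'$, and then $j=l$ by the definition of $t_j$.

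The union of the $\wt E_j$ is thus closed and of full measure, so it is all of $[0,\ell(z)]$. By connectedness only one $\wt E_j$ is non-empty. For this $j$, the function $t_j(z,\cdot)$ maps $[0,\ell(z)]$ into itself with derivative one. Hence $t_j=t$, and evaluation at $t=0$ gives $j=0$.

Now \eqref{branch} shows that $n$ and $\phi_\nu$ along $\gamma_z$ are the same functions of $t$ as their counterparts along $\wt\gamma_z$. The equations $\dot\theta=\phi_\nu/n$ and $\dot x=e/n$ then give $\wt\gamma_z=\gamma_z$, and the two potentials agree on this curve.
\end{proof}

Let $\mathcal H_k\subset C^k(\R^2)$ be a dense $G_\delta$ set on which (G1) and (G2) hold, and which misses the closure of every $\mathcal B(D,I,M)$ such that $D$ has rational center and radius and $I$ has rational endpoints. It exists by Proposition~\ref{prop:baire} and Baire's theorem.

\begin{theorem}[Determination along a beam]\label{thm:beam}
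Let $\phi\in\mathcal H_k$, let $D$ be a disc in $\Lambda$ whose closure consists of regular vectors, and let $\eps_0>0$. If $\wt\phi\in C^k(\R^2)$ matches $\phi$ on $(D,\eps_0)$, then $\wt\phi=\phi$ on $\gamma_z([0,\ell(z)])$ for all $z\in D$.

More generally, this conclusion holds for any limit $\wt\phi$ in $C^{k-1}(\ov B)$ of potentials $\wt\phi_i\in C^k(\R^2)$, bounded in $C^k(\ov B)$, such that $\wt\phi_i$ matches $\phi_i$ on $(D,\eps_0)$ and $\phi_i\to\phi$ in $C^k(\R^2)$.
\end{theorem}

\begin{proof}
The first statement is the case of constant sequences in the second. Lemma~\ref{lem:lens} gives $\wt\gamma_z([0,\ell(z)])\subset\ov\Omega$ in the limit.

Take a rational disc $D'\subset D$ with center $z_0$, a rational interval $I\subset(0,\ell(z_0))$, and any integer $M$ larger than $1/\eps_0$ and $\sup_i\|\wt\phi_i\|_k$. For large $i$ we have $\phi_i\in\mathcal R(D',I)\setminus\mathcal B(D',I,M)$, so \eqref{separated} fails for the pair $\phi_i,\wt\phi_i$. Letting $i\to\infty$ and then $M\to\infty$, we find $t\in I$ and $t'\in[0,\ell(z_0)]$ with $\omega(z_0,t)=\pm\wt\omega(z_0,t')$.

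The pairs $(z_0,t)$ found in this way are dense, so \eqref{inclusion} holds by continuity and compactness. Proposition~\ref{prop:geom} applies because $k-1\geq5$.
\end{proof}

\begin{remark}\label{rem:example}
Theorem~\ref{thm:beam} is false without genericity, even for small smooth potentials. The example imitates the displaced bump on a cylinder in \cite{CK}. Let $\Omega$ be the unit disc. Take $0\ne f\in C_c^\infty((-\frac14,0))$, and $\chi\in C_c^\infty((-\frac12,\frac12))$ equal to one near $0$. Put
\[
\phi=f(x_1)\chi(x_2),\qquad\wt\phi=f(x_1-\tfrac14)\chi(x_2).
\]
Small dipoles launched near $(-1,0)$ with small $\theta$ stay where $\chi=1$. There $\xi_2$ and $h$ are conserved, so the dipole has the same velocity $v_0$ before and after the layer. Choose $t_1$ so that the first component of $t_1v_0$ is $\frac14$. If $(x,\xi)$ is the motion for $\phi$, then $(x(t-t_1)+t_1v_0,\ \xi(t-t_1))$ is a motion for $\wt\phi$. The two coincide before and after the layers. So $\wt\phi$ matches $\phi$ on a beam along which they differ.
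\end{remark}

\section{Global determination}\label{sec:global}

\subsection{Potentials with convex boundary}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Normalize so that $\wt\phi=\phi$ on $\p\Omega$, and let $K$ be the closure of $\{x\in\Omega:\phi(x)\ne\wt\phi(x)\}$. By Theorem~\ref{thm:local}, $K$ is a compact subset of $\Omega$. Suppose that it is not empty. Geodesics refer to $g$ unless they carry a tilde.

Call a closed subset of $\ov\Omega$ \emph{admissible} if it contains
\begin{itemize}
\item the set $K$;
\item every complete geodesic that lies in $\ov\Omega$;
\item every geodesic segment in $\ov\Omega$ whose endpoints it contains.
\end{itemize}
Let $C$ be the intersection of all admissible sets. It is the smallest one. By strict convexity, the distance to $\p\Omega$ along a geodesic has no local minimum in a thin collar of the boundary. As the union of the complete geodesics in $\ov\Omega$ is compact, the complement of such a collar is admissible. So $C\subset\Omega$.

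Each $z\in\Gamma$ is either regular or trapped, the latter meaning that $\gamma_z(t)\in\Omega$ for all $t>0$. Let $\mathcal A$ be the set of $z$ that are trapped or whose ray meets $C$ before its exit. The complement is open and contains all almost tangential vectors, so $\mathcal A$ is compact.

The function $\sigma=-\nu\cdot N$ has no critical point on $\Gamma$, and $\Lambda=\{\sigma>0\}$. Let $z_0$ maximize $\sigma$ on $\mathcal A$. Since $K$ has interior points, Lemma~\ref{lem:rays} shows that $z_0\in\Lambda$. In Steps 1--3 we suppose that $z_0$ is regular and reach a contradiction.

\smallskip\noindent\emph{Step 1: the ray of $z_0$ touches $C$ at one strictly convex point.}
Let $\gamma_{z_0}(t)\in C$. The nearby rays through this point form a curve in $\mathcal A$ whose tangent at $z_0$ is $\ker\omega(z_0,t)$. By maximality, $\omega(z_0,t)$ is parallel to $d\sigma$. Such times are isolated by \eqref{rotation}, and they form an interval because $C$ is admissible. So there is exactly one, $t_0$. Put $q=\gamma_{z_0}(t_0)$.

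Take Fermi coordinates $(y_1,y_2)$ centered at $q$, in which the ray is the $y_1$-axis. Near $q$, the nearby rays are graphs
\[
y_2=H(y_1;a,b)=a+by_1+O\big((|a|+|b|)y_1^2\big),\qquad\p_aH>0,
\]
and $(a,b)$ are coordinates on $\Gamma$ near $z_0$. At $z_0$ we have $\p_b\sigma=0$. After reflecting $y_2$ if necessary, $\p_a\sigma>0$. Hence $a\le Mb^2$ on $\mathcal A$ near $z_0$, for some $M>0$.

Through a point $y\in C$ near $q$ passes a ray with $b=-y_1/(2M)$ and small $a$. This ray belongs to $\mathcal A$, so
\[
y_2\le H(y_1;Mb^2,b)=-\frac{y_1^2}{4M}+O(|y_1|^3)\le-\frac{y_1^2}{5M}.
\]
Put $h_1=y_2+y_1^2/(5M)$ and $h_2=y_2+y_1^2/(10M)$. Then $C\subset\{h_1\le0\}$ near $q$. The Christoffel symbols vanish on the $y_1$-axis. So both functions have positive second derivative along geodesics near $q$ whose direction is close to $\pm\p_{y_1}$.

\smallskip\noindent\emph{Step 2: $q\notin K$.}
Two distinct points of $\{h_1=0\}$ close to $q$ have the form $\gamma_z(t_1),\gamma_z(t_2)$, with $z$ close to $z_0$ and $t_1<t_2$ close to $t_0$. This ray misses $C$ outside $[t_1,t_2]$. Near $t_0$ this follows from the convexity of $h_1\circ\gamma_z$, and away from $t_0$ it follows from the closeness to $\gamma_{z_0}$.

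By Lemma~\ref{lem:lens}, $\wt\gamma_z$ and $\gamma_z$ have the same position and velocity at the times $0$ and $\ell(z)$. They therefore agree on $[0,t_1]$ and on $[t_2,\ell(z)]$. So the distance between the two points is $t_2-t_1$ in both metrics. The metrics agree in $\{h_1\geq0\}$ near $q$, so $\{h_1\le0\}$ is strictly convex at $q$ for both. Theorem~\ref{thm:cited}, applied to this domain, gives $g=\wt g$ near $q$.

\smallskip\noindent\emph{Step 3: $C$ is not minimal.}
In a small neighborhood of $q$, consider the cap $C_\eta=C\cap\{h_2>-\eta\}$. On it $y_1^2<10M\eta$ and $-2\eta<y_2\le0$. For small $\eta>0$ the cap is thus relatively open in $C$, contains $q$, and misses $K$.

Suppose that a geodesic in $C$ meets $C_\eta$, and that it is complete or has its endpoints outside $C_\eta$. No geodesic stays long in so small a set. Hence there is a bounded time interval on which $h_2>-\eta$, with equality at both ends. At a maximum point of $h_2$ the geodesic is tangent to a level curve of $h_2$, so its direction is close to $\pm\p_{y_1}$. There the second derivative of $h_2$ is positive, which is impossible. So $C\setminus C_\eta$ is admissible, a contradiction.

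\smallskip\noindent\emph{Step 4: the closed geodesic.}
We have shown that $z_0$ is trapped. It is a limit of vectors outside $\mathcal A$, whose rays lie in the unbounded component $O$ of $\R^2\setminus C$. Hence $\gamma_{z_0}([0,\infty))\subset\ov O$. A limit of time translates of this ray is a complete geodesic in $\ov\Omega$, and it lies in $C\cap\ov O=\p O$.

Any two points of $\Omega$ are joined by a geodesic in $\Omega$, so $C$ is connected. It is also closed and locally convex, and it has interior points. Such a set is a topological surface with boundary, by Cheeger and Gromoll \cite[Theorem 1.6]{CG}. Thus $\p O$ is a Jordan curve that encloses $C$. A complete geodesic in a Jordan curve runs monotonically around it. So $\p O$ is a simple closed geodesic, and $\phi=\wt\phi$ in the part of $\ov\Omega$ outside it.
\end{proof}

\subsection{Generic potentials}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
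(a) Let $\mathcal G_k=\{Q:-2\pi Q\in\mathcal H_k\}$, and normalize $\wt Q$ by Lemma~\ref{lem:bdry}. Theorem~\ref{thm:beam} gives $\wt Q=Q$ on the ray of every regular $z\in\Lambda$. These rays are dense in $\ov\Omega$ by Lemma~\ref{lem:rays}.

(b) For $j\in\mathbb N$, call a smooth $Q$ \emph{$j$-good} if the oscillation of $Q-\wt Q$ on $\ov\Omega$ is at most $1/j$ for every smooth $\wt Q$ such that
\[
\wt\cS_{1/j}=\cS_{1/j}\qquad\text{and}\qquad\|\wt Q\|_k\le jA_k(1+\|Q\|_k)\quad\text{for all }k .
\]
Let $\mathcal O_j$ be the interior in $C^\infty(\R^2)$ of the set of $j$-good potentials. The set $\mathcal G=\bigcap_j\mathcal O_j$ has the required uniqueness property, so it remains to show that $\mathcal O_j$ is dense.

A non-empty open subset of $C^\infty(\R^2)$ contains $\mathcal V\cap C^\infty(\R^2)$ for some $k\geq6$ and some non-empty open $\mathcal V\subset C^k(\R^2)$. Pick $Q_*\in\mathcal V\cap\mathcal G_k$. We claim that all smooth potentials in some $C^k$ neighborhood of $Q_*$ are $j$-good. Since smooth functions are dense in $C^k(\R^2)$, this shows that $\mathcal V$ meets $\mathcal O_j$.

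If the claim fails, there are $Q_i\to Q_*$ in $C^k(\R^2)$ and competitors $\wt Q_i$ with the same data $\cS_{1/j}$, bounded in $C^k(\ov B)$, such that $Q_i-\wt Q_i$ has oscillation greater than $1/j$. Add bounded constants so that $\wt Q_i=Q_i$ on $\p\Omega$, and pass to a limit $\wt Q$ in $C^{k-1}(\ov B)$. The second part of Theorem~\ref{thm:beam} and Lemma~\ref{lem:rays} give $\wt Q=Q_*$ on $\ov\Omega$, a contradiction.
\end{proof}

\appendix
\section{Some density lemmas}\label{sec:app}

\begin{lemma}\label{lem:rays}
For every $\phi\in C^3(\R^2)$, the union of the rays $\gamma_z([0,\ell(z)])$ over all regular $z\in\Lambda$ is dense in $\ov\Omega$.
\end{lemma}

\begin{proof}
We first show that almost every $z\in\Gamma$ is regular. Let $\Gamma_\infty$ be the set of $z$ whose ray stays in $\Omega$ for all $t>0$. The map $\Phi$ sends $\Gamma_\infty\times(0,\infty)$ injectively into $\Omega\times S^1$, which has finite volume, and it pulls $\alpha\wedge d\alpha$ back to $dt\wedge d\lambda$. So $\Gamma_\infty$ is a null set. The vectors tangent to $\p\Omega$ form a one-dimensional submanifold of $\Sigma$. Its preimage under the local diffeomorphism $\Phi$ is one-dimensional and projects to a null set in $\Gamma$. Every $z$ outside these two null sets is regular.

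Let $x\in\Omega$. A shortest curve from $\p\Omega$ to $x$ is a geodesic that starts with $e=-N$ and afterwards lies in $\Omega$. Its initial vector is in the closure of the open set $\Lambda$, so it is a limit of regular vectors in $\Lambda$. Their rays pass arbitrarily close to $x$ before they exit.
\end{proof}

\begin{lemma}\label{lem:G1}
Condition {\rm(G1)} holds on a dense $G_\delta$ subset of $C^k(\R^2)$.
\end{lemma}

\begin{proof}
The pairs of distinct points of $\R^2\times O(2)$ form a countable union of compact sets. On each of these, the absence of coincidences is an open condition on $\phi$.

For density, add to a smooth $\phi$ a polynomial of degree at most seven. Such polynomials take arbitrary $3$-jets at any two distinct points. A coincidence $\mathcal J(x,R)=\mathcal J(x',R')$ with $x\ne x'$ imposes ten independent affine conditions on the polynomial, and these depend smoothly on six parameters.

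If $x=x'$, the $3$-jet at $x$ is invariant under a non-trivial orthogonal map. For a reflection, the four coefficients that are odd across the axis vanish. These are four conditions with three parameters, the point and the axis. For a rotation, the gradient vanishes, and either the Hessian is scalar or the cubic terms vanish. These are at least four conditions with two parameters.

In each case there are more conditions than parameters, so the polynomials that produce a coincidence form a null set.
\end{proof}

\begin{lemma}\label{lem:G2}
Condition {\rm(G2)} holds on a dense $G_\delta$ subset of $C^k(\R^2)$.
\end{lemma}

\begin{proof}
It is enough to treat one $q=(x_0,\theta_0)\in\Sigma_0$. Along its orbit let
\[
\Xi(t)=\nabla^k\phi\,[e,\dots,e,e,e]-\nabla^k\phi\,[e,\dots,e,\nu,\nu].
\]
By \eqref{mu}, $X^{k-2}\mu$ equals $n^{2-k}\Xi$ plus a smooth function of $\theta$ and the derivatives of $\phi$ of order at most $k-1$. So if $\mu(\varphi_t(q))$ is $C^{k-1}$ near $0$, then $\Xi(t)-\Xi(0)=O(t)$.

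Let $\mathcal U_j$ be the open set of $\phi$ such that $|\Xi(t)-\Xi(0)|>jt$ for some $t\in(0,1/j)$. It suffices to show that $\mathcal U_j$ is dense. Add to a smooth $\phi$ the function
\[
\eta\,\delta^k\chi(x)\cos\big(e(\theta_0)\cdot(x-x_0)/\delta-k\pi/2\big),
\]
where $\eta>0$ and $\chi$ is a cutoff equal to one near $x_0$. Its $C^k$ norm is $O(\eta)$, uniformly in $0<\delta<1$. At $t=\pi n(x_0)\delta$ we have $\Xi(t)-\Xi(0)\to-2\eta$ as $\delta\to0$. The sum therefore lies in $\mathcal U_j$ for small $\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} S. Boatto and J. Koiller, \emph{Vortices on closed surfaces}, arXiv:0802.4313.

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. (2) \textbf{96} (1972), 413--443.

\bibitem{CK} C. Croke and B. Kleiner, \emph{Conjugacy and rigidity for manifolds with a parallel vector field}, J. Differential Geom. \textbf{39} (1994), 659--680.

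\bibitem{DGK} T. D. Drivas, D. Glukhovskiy and B. Khesin, \emph{Singular vortex pairs follow magnetic geodesics}, arXiv:2401.08512.

\bibitem{Gu} B. Gustafsson, \emph{Vortex pairs and dipoles on closed surfaces}, arXiv:2201.00528.

\bibitem{Jo} F. John, \emph{The ultrahyperbolic differential equation with four independent variables}, Duke Math. J. \textbf{4} (1938), 300--322.

\bibitem{Ki} Y. Kimura, \emph{Vortex motion on surfaces with constant curvature}, Proc. R. Soc. Lond. A \textbf{455} (1999), 245--259.

\bibitem{KMS} M. Kurzke, J. L. Marzuola and D. Spirn, \emph{Gross--Pitaevskii vortex motion with critically-scaled inhomogeneities}, arXiv:1510.08093.

\bibitem{LSSU} R.-Y. Lai, R. Shankar, D. Spirn and G. Uhlmann, \emph{An inverse problem from condensed matter physics}, arXiv:1606.07352.

\bibitem{LZ} R.-Y. Lai and H. Zhou, \emph{Global determination for an inverse problem from the vortex dynamics}, arXiv:2008.04421.

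\bibitem{LG} \emph{Local and global lens rigidity and tensor tomography on Riemannian surfaces}, preprint, arXiv:2612.40316.

\bibitem{SU} P. Stefanov and G. Uhlmann, \emph{Local lens rigidity with incomplete data for a class of non-simple Riemannian manifolds}, J. Differential Geom. \textbf{82} (2009), 383--409.

\bibitem{SUV} P. Stefanov, G. Uhlmann and A. Vasy, \emph{Boundary rigidity with partial data}, J. Amer. Math. Soc. \textbf{29} (2016), 299--332.

\bibitem{TT} \emph{Tensor tomography from two local theorems}, preprint, arXiv:2612.35865.

\bibitem{UV} G. Uhlmann and A. Vasy, \emph{The inverse problem for the local geodesic ray transform}, Invent. Math. \textbf{205} (2016), 83--120.

\end{thebibliography}

\end{document}
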